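\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\as}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\Vert #1\Vert}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Criticality theory for ergodic and almost periodic Schrödinger operators}
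\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodic Schrödinger operator on $\R^d$ is critical at the bottom of its spectrum if and only if $d\leq 2$. We determine what becomes of this dichotomy for ergodic and almost periodic potentials. Outside the periodic case, the almost sure behavior is governed by the number of independent periods. With at most one period, generic continuous potentials are critical and a dense set of potentials is subcritical, in every dimension. With two or more periods, all potentials are subcritical.
\end{abstract}

\maketitle

\section{Introduction}

Let $V\colon\R^d\to\R$ be bounded and let $\lambda$ be the bottom of the spectrum of $-\Delta+V$. We ask for a strictly positive continuous function $w$ such that
\begin{align}\label{hardy}
 \int_{\R^d} w u^2\,dx\leq \int_{\R^d}\big(|\nabla u|^2+(V-\lambda)u^2\big)\,dx,\quad u\in C_c^\infty(\R^d). \tag{$\Diamond$}
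\end{align}
The potential $V-\lambda$ is called {\em subcritical} if such a Hardy inequality holds and {\em critical} otherwise. In the critical case there is, up to scalars, exactly one positive solution at energy $\lambda$, and every attractive impurity, however weak, creates a bound state below the spectrum.

For periodic $V$ the answer depends only on the dimension: $V-\lambda$ is critical if and only if $d\leq2$, see Pinsky \cite[Theorem~8.2.7]{Pin}. Rossi \cite{Ros} recently extended this dichotomy to operators with a positive almost periodic solution. He also gave a subcritical almost periodic operator on the line whose hull contains a critical one. To our knowledge, it has remained open what replaces the dichotomy when no almost periodic solution is available, either for almost every element of the hull or for at least one. The purpose of this paper is to settle both questions.

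We consider potentials $V(x)=f(T_x\omega)$, where $(T_x)$ is an ergodic action of $\R^d$ on a compact space $\Omega$ and $f\in C(\Omega)$. This covers quasi-periodic, limit periodic and many random potentials. For each $f$, criticality has probability $0$ or $1$. Let $k$ be the number of linearly independent periods of the action, so that $k=d$ is the periodic case. For $k<d$ our main result, Theorem~\ref{theorem:main}, says the following. If $k\leq1$, the almost surely critical $f$ form a dense $G_\delta$-set in $C(\Omega)$ with dense complement. If $k\geq2$, every $f$ is almost surely subcritical. No arithmetic, mixing or minimality condition on the action is needed. In particular, a generic almost periodic potential is critical in every dimension, see Corollary~\ref{coro:ap}.

Thus, for $k\leq1$ and generic $f$, weak impurities bind also in dimension three and higher, there are no Lifshitz tails, and the associated viscous Hamilton-Jacobi equation has a sublinear corrector at the minimal level, unique up to constants, see Corollary~\ref{coro:consequences}.

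A part of the periodic dichotomy does survive. For minimal actions and every $f$, the hull contains a critical element if $d\leq2$ and a subcritical element if $d\geq3$, see Theorem~\ref{theorem:minimal}. By our main result these elements may form a null set.

Both density statements come from one perturbation. We move slightly below the spectrum, where the Green operator $G$ decays exponentially, and subtract a Hardy weight of the form $\Psi/G(\Psi+\eta)$. Here $\Psi$ is a stationary sum of widely separated approximate ground states. This weight is uniformly small, and near each of these states it leaves almost no room in the Hardy inequality. The difficulty is that the affected region must fill a proportion of space which does not tend to zero with the size of the perturbation. We achieve this by packing balls for the distance defined by the Green function, at scales where this distance is doubling, see Section~\ref{section:wells}. The obstruction for $k\geq2$ rests on a determinant estimate and is the subject of Section~\ref{section:periods}.

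\section{Preliminaries}

\subsection{Critical and subcritical potentials}

We write $B$ for the open unit ball in $\R^d$. For bounded measurable $V$ and $u\in H^1(\R^d)$ we let
$$q_V(u)=\int_{\R^d}\big(|\nabla u|^2+Vu^2\big)\,dx.$$
Functions in differential equations and inequalities are assumed to lie in $W^{2,p}_{\rm loc}$ for all $p<\infty$. For such a function $\varphi$ and compactly supported Lipschitz $u$, integration by parts gives the {\em ground state representation}
\begin{align}\label{gsr}
 q_V(\varphi u)=\int_{\R^d} \varphi^2|\nabla u|^2\,dx+\int_{\R^d} u^2\varphi\,(-\Delta+V)\varphi\,dx.
\end{align}
We use Harnack's inequality together with interior gradient estimates, see \cite{GT}, in the form
\begin{align}\label{harnack}
 \varphi>0 \text{ and } |\Delta\varphi|\leq K\varphi \text{ on }\R^d\quad\Longrightarrow\quad |\nabla\log\varphi|\leq C(K,d).
\end{align}
The next lemma is the ground state alternative of Pinchover and Tintarev \cite{PT}, see also \cite{Mur}.

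\begin{lemma}\label{lemma:alternative}
 Let $V$ be bounded with $q_V\geq0$. Exactly one of the following holds.
 \begin{enumerate}[(i)]
  \item There is a continuous $w>0$ with $q_V(u)\geq\int wu^2dx$ for all $u\in C_c^\infty(\R^d)$.
  \item There are $u_n\in C_c^\infty(\R^d)$ with $q_V(u_n)\to0$ which converge in $L^2_{\rm loc}$ to a positive solution $\varphi$ of $(-\Delta+V)\varphi=0$.
 \end{enumerate}
 In case (ii) every positive solution is a multiple of $\varphi$.
\end{lemma}

We call $V$ {\em subcritical} in case (i). In case (ii) we call $V$ {\em critical} with {\em ground state} $\varphi$. The two cases are distinguished by
$$\capa(V)=\inf\Big\{q_V(u)\ \Big|\ u\in H^1(\R^d),\ \int_Bu^2dx=1\Big\}.$$
Indeed, if $q_V\geq0$, then $V$ is critical if and only if $\capa(V)=0$. As an infimum of continuous functionals, $\capa$ satisfies
\begin{align}\label{usc}
 \limsup_{n\to\infty}\capa(V_n)\leq\capa(V)\quad\text{if }V_n\to V\text{ boundedly and a.e.}
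\end{align}
For $s>0$ we have $\as{g,u}^2\leq\as{g,(-\Delta+V+s)^{-1}g}(q_V(u)+s\av{u}_2^2)$. Inserting the sequence from (ii) shows that, for critical $V$ and bounded $A$ of positive measure,
\begin{align}\label{blowup}
 \lim_{s\to0+}\as{1_A,(-\Delta+V+s)^{-1}1_A}=\infty.
\end{align}

\subsection{Ergodic families}

In what follows $\Omega$ is a compact metric space, $(T_x)_{x\in\R^d}$ is a jointly continuous action on $\Omega$ and $\PP$ is an ergodic invariant Borel probability measure. We assume that $\PP$ has full support, which can be arranged by shrinking $\Omega$. The {\em period group} and its {\em rank} are
$$\Gamma=\{x\in\R^d\mid T_x={\rm id}\},\qquad k=\dim{\rm span}\,\Gamma.$$
Almost every $\omega$ has a dense orbit and has stabilizer $\Gamma$. For the latter, note that the stabilizer is constant along orbits and is determined by the closed rational balls which it meets. Hence it is almost surely equal to a fixed subgroup, whose elements fix a dense set.

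For a function $f$ on $\Omega$ we let $f_\omega(x)=f(T_x\omega)$. For $f\in C(\Omega)$, the space of real continuous functions with the supremum norm, we define
$$\lambda(f)=\inf_{\omega\in\Omega}\,\inf\sigma(-\Delta+f_\omega).$$
Then $|\lambda(f)-\lambda(g)|\leq\av{f-g}_\infty$. The map $\omega\mapsto\inf\sigma(-\Delta+f_\omega)$ is invariant and upper semicontinuous, so it equals $\lambda(f)$ whenever $\omega$ has a dense orbit. By \eqref{usc}, the function
$$c(f,\omega)=\capa(f_\omega-\lambda(f))$$
is upper semicontinuous on $C(\Omega)\times\Omega$. It is also nonnegative. Therefore the set of $\omega$ for which $f_\omega-\lambda(f)$ is critical is an invariant $G_\delta$-set, and it has probability $0$ or $1$.

\begin{definition}[Almost sure criticality]
 By $\cC$ we denote the set of all $f\in C(\Omega)$ for which $f_\omega-\lambda(f)$ is critical for almost every $\omega$.
\end{definition}

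\subsection{Green operators and Hardy weights}

Let $f\in C(\Omega)$ with $\lambda(f)>0$ and let $G_{f,\omega}=(-\Delta+f_\omega)^{-1}$. The heat kernel of $-\Delta+f_\omega$ is at most $e^{t\av f_\infty}(4\pi t)^{-d/2}e^{-|x-z|^2/4t}$. For $t\geq1$ it is also at most $Ce^{-\lambda(f)t}$. For $t\geq1$ we take a geometric mean of these bounds, with a small weight on the first, and then we integrate over $t$. This gives a function $\kappa$ and a number $a>0$, both independent of $\omega$, with
\begin{align}\label{kernel}
 0<G_{f,\omega}(x,z)\leq\kappa(x-z),\qquad \int_{\R^d}\kappa(x)e^{a|x|}dx<\infty.
\end{align}
By the Feynman-Kac formula the kernel is decreasing in $f$. In particular, it dominates the kernel of $(-\Delta+\av f_\infty)^{-1}$. By \eqref{kernel}, the operators $G_{f,\omega}$ and the resolvent identity extend to bounded functions. For bounded Borel $\Psi$ on $\Omega$ we let
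$$\cG_f\Psi(\omega)=(G_{f,\omega}\Psi_\omega)(0),\quad\text{so that}\quad(\cG_f\Psi)_\omega=G_{f,\omega}\Psi_\omega.$$

\begin{lemma}\label{lemma:green}
 Let $f\in C(\Omega)$ with $\lambda(f)>0$.
 \begin{enumerate}[(a)]
  \item $\cG_f$ preserves $C(\Omega)$ and the bounded Borel functions. Moreover, $\cG_f1\geq1/\av f_\infty$ and $\EE|\cG_f\Psi|\leq\av\kappa_1\EE|\Psi|$.
  \item Let $\eta>0$ and let $\Psi,W\in C(\Omega)$ be nonnegative with $W\leq\Psi/\cG_f(\Psi+\eta)$. Then
  $$\lambda(f-W)>0\quad\text{and}\quad\cG_{f-W}1\leq\cG_f1+\eta^{-1}\cG_f\Psi.$$
 \end{enumerate}
\end{lemma}
\begin{proof}
 (a): The resolvent identity gives
 $$G_{f,\omega}\Psi_\omega-G_{f,\omega'}\Psi_{\omega'}=G_{f,\omega}\big[\Psi_\omega-\Psi_{\omega'}+(f_{\omega'}-f_\omega)G_{f,\omega'}\Psi_{\omega'}\big].$$
 For continuous $\Psi$ the bracket is bounded and tends to $0$ pointwise as $\omega'\to\omega$. Hence $\cG_f\Psi$ is continuous. Borel functions are handled by a monotone class argument. The two estimates follow from the kernel bounds and the invariance of $\PP$.

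 (b): The function $\Phi=\cG_f(\Psi+\eta)$ is continuous and strictly positive, and
 $$(-\Delta+f_\omega-W_\omega)\Phi_\omega=(\Psi+\eta-W\Phi)_\omega\geq\eta.$$
 By \eqref{gsr}, $\lambda(f-W)\geq\eta/\max\Phi$. The resolvent identity now yields
 \begin{align*}
  \Phi=\cG_{f-W}(\Psi+\eta-W\Phi)&\geq\eta\,\cG_{f-W}1.\qedhere
 \end{align*}
\end{proof}

\begin{remark}
 Part (b) is a stationary version of the known fact that quotients $g/Gg$ are Hardy weights, see \cite{Fit} for Dirichlet forms and \cite[Section~5]{Sch} for forms with the first Beurling-Deny criterion.
\end{remark}

\section{Sparse wells and stationary Hardy weights}\label{section:wells}

Here we construct the perturbation behind both density statements.

\begin{assumption}
 In this section $k\leq1$ and $m=d-k\geq1$. We fix $f\in C(\Omega)$ with $\eps=\lambda(f)>0$.
\end{assumption}

After a rotation we write $x=(x',x'')\in\R^k\times\R^m$, where $\Gamma$ spans $\R^k$. We choose a lattice $\Gamma_0\subseteq\Gamma$ of $\R^k$, let $Y=\R^d/\Gamma_0$, and identify functions on $Y$ with $\Gamma_0$-periodic functions. For $k=0$ we simply have $Y=\R^d$.

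The compact group $\R^k/\Gamma_0$ acts on $\Omega$. The quotient $\Omega'$ is compact and metrizable, and $\R^m$ acts on it essentially freely, because almost all stabilizers in $\Omega$ equal $\Gamma$. Every essentially free probability measure preserving action of $\R^m$ has a cocompact cross section, see \cite[Theorem~4.2]{KPV}. That is, there are a Borel set $S\subseteq\Omega'$ and $r_0,r_1>0$ such that, for all $\omega$ in an invariant conull Borel set,
$$\Lambda_\omega=\{y\in\R^m\mid\text{the class of }T_{(0,y)}\omega\text{ lies in }S\}$$
is $r_1$-separated and meets every closed ball of radius $r_0$.

Since $\inf\sigma(-\Delta+f_\omega)=\eps$ almost surely, we can fix $\rho>r_0+1$ such that
\begin{align}\label{rho}
 \PP\big(q_{f_\omega}(u)<2\eps\av u_2^2\text{ for some }u\in C_c^\infty((\rho-r_0)B)\big)\geq\tfrac34.
\end{align}
For $y\in\R^m$ we let $Q_y=\{x\in\R^d\mid|x''-y|<\rho\}$. Below, the constants $c,C>0$ may change from line to line and may depend on all data fixed so far. They do not depend on $\omega$, on points in space, or on the parameters $R$ and $\eta$ introduced later. We often suppress $\omega$ and write $G=G_{f,\omega}$.

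\subsection{The Green distance}

Let $q^Y$ be the form of $-\Delta+f_\omega$ on $L^2(Y)$. Applying \eqref{gsr} on $Y$ to the bounded periodic function $G1$ shows $q^Y(u)\geq c\av u_{L^2(Y)}^2$. If $\psi$ is bounded with compact support in $Y$, then $G\psi$ decays exponentially on $Y$ by \eqref{kernel}. Hence $G\psi\in H^2(Y)$ and $q^Y(G\psi,v)=\int_Y\psi v$ for $v\in H^1(Y)$.

For two such functions $\psi,\tilde\psi\geq0$ the {\em domination principle} holds: If $\psi$ vanishes outside $Q_y$ and $G\psi\leq G\tilde\psi$ on $Q_y$, then $G\psi\leq G\tilde\psi$ everywhere. Indeed, $v=(G\psi-G\tilde\psi)_+$ vanishes on $Q_y$, so that $q^Y(v)=\int_Y(\psi-\tilde\psi)v\leq0$ and $v=0$.

\begin{lemma}\label{lemma:distance}
 Let $u_y=G1_{Q_y}$. There is a continuous function $D=D_\omega(x,y)\geq0$ on $\Omega\times\R^m\times\R^m$ with the following properties.
 \begin{enumerate}[(a)]
  \item $D$ is symmetric in $x,y$ and satisfies the triangle inequality. For $z\in\R^d$ we have $D_{T_z\omega}(x,y)=D_\omega(x+z'',y+z'')$.
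  \item $a|x-y|-C\leq D(x,y)\leq C|x-y|+C$.
  \item $ce^{-D(x,y)}\leq u_y\leq Ce^{-D(x,y)}$ on $Q_x$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 The kernel bounds give $u_y\geq c$ on $Q_y$ and $u_y(z)\leq Ce^{-a|z''-y|}$. Hence $|\Delta u_y|\leq Cu_y$, and $|\nabla\log u_y|\leq C$ by \eqref{harnack}. Let
 $$g(x,y)=\int_Y1_{Q_x}u_y=q^Y(u_x,u_y).$$
 This function is symmetric, transforms as required in (a), and is continuous by the argument of Lemma~\ref{lemma:green}~(a). Since $Q_x/\Gamma_0$ has bounded diameter, $cg(x,y)\leq u_y\leq Cg(x,y)$ on $Q_x$. In particular,
 $$ce^{-C|x-y|}\leq g(x,y)\leq Ce^{-a|x-y|}.$$
 As $u_y\leq C$, there is $c_1>0$ with $u_{\tilde y}\geq c_1g(y,\tilde y)u_y$ on $Q_y$ for all $y,\tilde y$. By domination this holds everywhere. Integrating over $Q_x/\Gamma_0$ yields $g(x,\tilde y)\geq c_1g(x,y)g(y,\tilde y)$. Thus $D=-\log(c_1g)$ satisfies (a), (b) and (c). It is nonnegative by symmetry and the triangle inequality.
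\end{proof}

We write $\mathsf B(y,r)=\{x\in\R^m\mid D(x,y)<r\}$ and $|\mathsf B(y,r)|$ for its Lebesgue measure.

\subsection{Wells and their packings}

Let $\mu_y>0$ be the lowest Dirichlet eigenvalue of $-\Delta+f_\omega$ on $Q_y/\Gamma_0$. Let $\psi_y$ be the positive eigenfunction, normalized in $L^2(Y)$ and extended by zero. Since the eigenvalue is simple, both depend continuously on $\omega$ and are compatible with translations. We call $y$ a {\em well} if $\mu_y\leq2\eps$.

\begin{lemma}\label{lemma:well}
 With probability at least $3/4$, all $y$ with $|y|\leq r_0$ are wells. If $y$ is a well and $\varphi_y=G\psi_y$, then $\psi_y\leq C$, $\psi_y\leq2\eps\varphi_y$ and
 $$ce^{-D(x,y)}\leq\varphi_y\leq Ce^{-D(x,y)}\text{ on }Q_x,\quad x\in\R^m.$$
\end{lemma}
\begin{proof}
 Applying \eqref{gsr} to $\psi_y$ on $Q_y$ gives $q_{f_\omega}(u)\geq\mu_y\av u_2^2$ for $u\in C_c^\infty(Q_y)$. So the first claim follows from \eqref{rho}.

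 Let $y$ be a well. The bound $\psi_y\leq C$ follows from the Gaussian bound for the Dirichlet heat kernel at time one. The function $v=(\psi_y/\mu_y-\varphi_y)_+$ belongs to $H_0^1(Q_y/\Gamma_0)$ and satisfies
 $$q^Y(v)=q^Y(\psi_y/\mu_y,v)-q^Y(\varphi_y,v)=0.$$
 Hence $\psi_y\leq\mu_y\varphi_y\leq2\eps\varphi_y$. This implies $|\Delta\varphi_y|\leq C\varphi_y$ and $\av{\varphi_y}_{L^2(Q_y/\Gamma_0)}\geq1/(2\eps)$. By \eqref{harnack} we obtain $\varphi_y\geq c$ on $Q_y$, and domination yields $\varphi_y\geq cu_y$. Moreover, $\psi_y\leq C1_{Q_y}$ gives $\varphi_y\leq Cu_y$. Now use Lemma~\ref{lemma:distance}~(c).
\end{proof}

The probability in the next lemma depends only on the dimension, in contrast to the constants in Lemma~\ref{lemma:distance}~(b). We let
$$K=61^{2d},\qquad p_0=\frac1{8K}.$$

\begin{lemma}[Packing of wells]\label{lemma:packing}
 There are arbitrarily large $R$ for which one can choose sets of wells $\Pi_\omega\subseteq\Lambda_\omega$, in a Borel way and with $\Pi_{T_z\omega}=\Pi_\omega-z''$, such that the following holds.
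 \begin{enumerate}[(a)]
  \item $D(y,\tilde y)\geq R$ for all distinct $y,\tilde y\in\Pi_\omega$.
  \item $\PP\big(D(0,y)<R/10\text{ for some }y\in\Pi_\omega\big)\geq2p_0$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 {\em Step 1:} Choice of $R$. By Lemma~\ref{lemma:distance}~(b) we have $1\leq|\mathsf B(0,r)|\leq Cr^m$ for large $r$. Along the sequence $R=60^n$ the nonnegative numbers
 $$\EE\log\frac{|\mathsf B(0,3R)|}{|\mathsf B(0,R/20)|}$$
 form a telescoping series. Its partial sums up to $n$ are at most $nd\log60+C$, so infinitely many terms are at most $d\log61$. We take such an $R$, so large that $D(0,y)<R/20$ for $|y|\leq r_0$. By Markov's inequality, $|\mathsf B(0,3R)|\leq K|\mathsf B(0,R/20)|$ with probability at least $1/2$.

 Call $y$ {\em admissible} if it is a well and $|\mathsf B(y,2R)|\leq K|\mathsf B(y,R/10)|$. For $|y|\leq r_0$ we have $\mathsf B(y,2R)\subseteq\mathsf B(0,3R)$ and $\mathsf B(0,R/20)\subseteq\mathsf B(y,R/10)$. Together with Lemma~\ref{lemma:well}, this shows that all such $y$ are admissible with probability at least $1/4$.

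 {\em Step 2:} Choice of $\Pi_\omega$. Join two distinct admissible points of $\Lambda_\omega$ if their $D$-distance is less than $R$. This defines a locally finite Borel graph on a Borel subset of $S$. Every such graph has a maximal independent set which is Borel, see \cite[Propositions~4.2 and 4.5]{KST}. Let $\Pi_\omega$ be the corresponding subset of $\Lambda_\omega$, and let $\Pi_\omega=\emptyset$ on the exceptional null set. Then (a) holds. By maximality and Step~1, with probability at least $1/4$ there is $y\in\Pi_\omega$ with $D(0,y)<2R$.

 {\em Step 3:} Proof of (b). Let $I=[0,1)^m$. We average the base point over $I$, split $\Pi_\omega$ along the integer translates of $I$, and shift each translate back to $I$. By stationarity this gives
 $$\EE\,\#\{y\in\Pi_\omega\mid D(0,y)<r\}=\EE\sum_{y\in\Pi_\omega\cap I}|\mathsf B(y,r)|,\quad r>0.$$
 For $r=2R$ this is at least $1/4$. Since the points of $\Pi_\omega$ are admissible, it is at least $1/(4K)$ for $r=R/10$. By (a) and the triangle inequality, at most one $y\in\Pi_\omega$ satisfies $D(0,y)<R/10$. This proves (b).
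\end{proof}

\subsection{The perturbation}

Let $R$ and $\Pi_\omega$ be as in Lemma~\ref{lemma:packing}. Let $\eta>0$ and assume that $t=e^{-R/2}+\eta$ is at most $1$. We define Borel functions on $\Omega$ by
$$\Psi(\omega)=\sum_{y\in\Pi_\omega}\psi_y(0),\qquad\Phi=\cG_f(\Psi+\eta),\qquad W^*=\frac\Psi\Phi.$$
Then $\Psi\leq C$, $\Psi_\omega=\sum_y\psi_y$ and $\Phi_\omega=\sum_y\varphi_y+\eta G1$, where the sums run over $\Pi_\omega$. Lemma~\ref{lemma:well} implies $0\leq W^*\leq2\eps$.

\begin{lemma}\label{lemma:capacity}
 For all $\omega$ and all $y\in\Pi_\omega$ we have
 $$\capa(f_\omega-W^*_\omega)\leq C\sqrt t\,e^{2D(0,y)}.$$
\end{lemma}
\begin{proof}
 Since $\Lambda_\omega$ is $r_1$-separated, the previous three lemmas show that on $Q_y$
 $$\Phi_\omega-\varphi_y\leq C\eta+C\sum_{\tilde y\in\Pi_\omega\setminus\{y\}}e^{-D(y,\tilde y)}\leq C\eta+Ce^{-R/2}\sum_{\tilde y\in\Lambda_\omega}e^{-a|y-\tilde y|/2}\leq Ct.$$
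 Using $W^*_\omega\geq\psi_y/\Phi_\omega$ and $\varphi_y\leq\Phi_\omega$, we obtain on all of $\R^d$
 \begin{align}\label{pointwise}
  \varphi_y\,(-\Delta+f_\omega-W^*_\omega)\varphi_y\leq\psi_y\varphi_y\Big(1-\frac{\varphi_y}{\Phi_\omega}\Big)\leq\psi_y(\Phi_\omega-\varphi_y)\leq Ct\,1_{Q_y}.
 \end{align}

 {\em Case 1:} $k=0$. We let $v=\varphi_y\in H^2(\R^d)$. Integrating \eqref{pointwise} gives $q_{f_\omega-W^*_\omega}(v)\leq Ct\leq C\sqrt t$.

 {\em Case 2:} $k=1$. We fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$ and let $v(x)=\chi(\sqrt t\,x')\varphi_y(x)$. Since $\varphi_y\in H^2(Y)$, the identity \eqref{gsr} applies. The support of the cut-off meets at most $C/\sqrt t$ periods. From \eqref{pointwise} and $\av{\varphi_y}_{L^2(Y)}\leq C$ we infer
 $$q_{f_\omega-W^*_\omega}(v)\leq\frac C{\sqrt t}\big(t\av{\varphi_y}^2_{L^2(Y)}+t\big)\leq C\sqrt t.$$

 In both cases $v=\varphi_y\geq ce^{-D(0,y)}$ on $B\subseteq Q_0$, and the claim follows.
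\end{proof}

\begin{proposition}\label{prop:perturbation}
 Let $\delta>0$. For each of the following two properties there is $W\in C(\Omega)$ with this property, such that $0\leq W\leq2\lambda(f)$ and $\lambda(f-W)>0$.
 \begin{enumerate}[(a)]
  \item $\PP\big(\capa(f_\omega-W_\omega)<\delta\big)>p_0$.
  \item $\lambda(f-W)<\delta$ and $\EE\,\cG_{f-W}1\leq\EE\,\cG_f1+\delta$.
 \end{enumerate}
\end{proposition}
\begin{proof}
 We first approximate $W^*$ for fixed $R$ and $\eta$. Choose uniformly bounded nonnegative $\Psi_j\in C(\Omega)$ with $\Psi_j\to\Psi$ in $L^1(\PP)$ and let
 $$W_j=\min\Big\{\frac{\Psi_j}{\cG_f(\Psi_j+\eta)},\,2\eps\Big\}.$$
 By Lemma~\ref{lemma:green}, $W_j$ is continuous, $\lambda(f-W_j)>0$ and $W_j\to W^*$ in $L^1(\PP)$. Passing to a subsequence and using Fubini's theorem, we can assume that $(W_j)_\omega\to W^*_\omega$ a.e. on $\R^d$ for almost every $\omega$. Then \eqref{usc} and Fatou's lemma imply
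 \begin{align}\label{fatou}
  \liminf_{j\to\infty}\PP\big(\capa((f-W_j)_\omega)<\delta\big)\geq\PP\big(\capa(f_\omega-W^*_\omega)<\delta\big).
 \end{align}

 (a): Let $\eta=e^{-R/2}$. On the event in Lemma~\ref{lemma:packing}~(b), Lemma~\ref{lemma:capacity} gives
 $$\capa(f_\omega-W^*_\omega)\leq Ce^{-R/4+R/5}.$$
 For large $R$ the right side of \eqref{fatou} is therefore at least $2p_0$. We take $W=W_j$ with large $j$.

 (b): The set $\Pi_\omega$ is stationary and nonempty with positive probability. Hence, with positive probability, it contains a point $y$ with $|y|\leq1$. In this case $\capa(f_\omega-W^*_\omega)\leq C_1\sqrt t$, with $C_1$ independent of $R$ and $\eta$. We fix $\eta\leq1/2$ with $C_1\sqrt{2\eta}<\delta$.

 By Lemma~\ref{lemma:distance}~(b), the Euclidean separation of $\Pi_\omega$ tends to infinity with $R$. Since $\Psi_\omega\leq C\sum_y1_{Q_y}$, this implies $\EE\Psi\to0$. We fix $R$ with $e^{-R/2}\leq\eta$ and $\av\kappa_1\EE\Psi<\eta\delta$. Then the right side of \eqref{fatou} is positive. For large $j$ there is thus an $\omega$ with
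 $$\lambda(f-W_j)\leq\capa((f-W_j)_\omega)<\delta,$$
 where the first inequality uses $\lambda(f-W_j)>0$. Moreover, for large $j$ Lemma~\ref{lemma:green} yields
 \begin{align*}
  \EE\,\cG_{f-W_j}1\leq\EE\,\cG_f1+\eta^{-1}\av\kappa_1\EE\Psi_j&\leq\EE\,\cG_f1+\delta.\qedhere
 \end{align*}
\end{proof}

\section{From two periods to Hardy inequalities}\label{section:periods}

We now drop the assumption of the previous section. We show that two independent periods and one further direction exclude almost sure criticality. The first step is a standard discretization.

For $b\colon\Z^j\to(0,\infty)$ and finitely supported $v$ on $\Z^j$ we let
$$\cE_b(v)=\sum_{n\in\Z^j}b(n)\sum_{i=1}^j|v(n+\delta_i)-v(n)|^2,$$
where $\delta_1,\ldots,\delta_j$ is the standard basis. We call $b$ {\em transient} if there is $C$ with $|v(0)|^2\leq C\cE_b(v)$ for all such $v$.

\begin{lemma}\label{lemma:discrete}
 Let $V$ be bounded and critical with ground state $\varphi$, and let $e_1,\ldots,e_j\in\R^d$ be linearly independent. Then $b(n)=\varphi(\sum_in_ie_i)^2$ is not transient. In particular,
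 \begin{align}\label{ray}
  \sum_{n=0}^\infty\varphi(ne)^{-2}=\infty,\quad e\in\R^d.
 \end{align}
\end{lemma}
\begin{proof}
 For $u\in C_c^\infty(\R^d)$ let $v(n)$ be the mean of $u/\varphi$ over $B+\sum_in_ie_i$. We apply Poincaré's inequality on the balls of radius $1+\max_i|e_i|$ around the points $\sum_in_ie_i$. These balls have bounded overlap, so \eqref{harnack} and \eqref{gsr} give
 $$\cE_b(v)\leq C\int_{\R^d}\varphi^2|\nabla(u/\varphi)|^2dx=Cq_V(u).$$
 Along the sequence from Lemma~\ref{lemma:alternative}~(ii) the right side tends to $0$, while $v(0)\to1$. For \eqref{ray} with $e\neq0$, take $j=1$ and note that $|v(0)|^2\leq\cE_b(v)\sum_{n\geq0}b(n)^{-1}$.
\end{proof}

\begin{lemma}[Stationary layers are transient]\label{lemma:layers}
 Let $(w_n)_{n\in\Z}$ be positive random variables such that $(\log(w_{n+1}/w_n))_n$ is stationary and uniformly bounded. Then $b(n_1,n_2,n_3)=w_{n_3}$ is almost surely transient on $\Z^3$.
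\end{lemma}
\begin{proof}
 For $s>0$ and $l\in\Z$ let $r_l(s)$ be the smallest constant such that
 $$w_l|h_l|^2\leq r_l(s)\sum_{n\in\Z}w_n\big(|h_{n+1}-h_n|^2+s|h_n|^2\big)$$
 for all finitely supported $h\colon\Z\to\mathbb C$. It decreases in $s$. It depends only on the ratios $w_{n+1}/w_n$, so its distribution does not depend on $l$.

 We take the Fourier transform of $v$ in $(n_1,n_2)$. The symbol of the horizontal differences is $s(\theta)=4\sin^2(\theta_1/2)+4\sin^2(\theta_2/2)\geq4|\theta|^2/\pi^2$. Plancherel's theorem, the Cauchy-Schwarz inequality and polar coordinates yield
 $$w_0|v(0)|^2\leq\cE_b(v)\int_{[-\pi,\pi]^2}r_0(s(\theta))\frac{d\theta}{4\pi^2}\leq C\cE_b(v)\int_0^8r_0(s)\,ds.$$
 It suffices to show that the last integral has finite expectation.

 Let $L$ be the operator of the form $\sum_{n=0}^{N-1}w_n|h_{n+1}-h_n|^2$ on $\ell^2(\{0,\ldots,N\},w)$. Dropping terms from the sum defining $r_l(s)$ shows
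 $$\sum_{l=0}^Nr_l(s)\leq\tr(L+s)^{-1}.$$
 The eigenvalues of $L$ satisfy $0=\nu_0<\nu_1\leq\ldots\leq\nu_N\leq M$, with a deterministic $M$ independent of $N$. In the orthonormal coordinates $\xi_n=\sqrt{w_n}h_n$ the form is
 $$\sum_{n=0}^{N-1}\big|\xi_n-\sqrt{w_n/w_{n+1}}\,\xi_{n+1}\big|^2.$$
 Its restriction to $\{\xi_N=0\}$ is $|A\xi|^2$ for a triangular matrix $A$ with unit diagonal. Thus one principal $N\times N$ minor of $L$ equals $1$. The product $\nu_1\cdots\nu_N$ is the sum of all these nonnegative minors, so it is at least $1$. For $0<\tau<8$ we conclude
 $$(N+1)\,\EE\int_\tau^8r_0(s)\,ds\leq\log\frac8\tau+\EE\sum_{i=1}^N\log\frac{\nu_i+8}{\nu_i}\leq\log\frac8\tau+N\log(M+8).$$
 Divide by $N+1$, let $N\to\infty$ and then let $\tau\to0+$.
\end{proof}

Whenever $f_\omega-\lambda(f)$ is critical, we write $\varphi^\omega$ for its ground state with $\varphi^\omega(0)=1$. By \eqref{harnack}, the functions $\log\varphi^\omega$ are uniformly Lipschitz. Compactness and uniqueness then show that $\omega\mapsto\varphi^\omega$ is continuous on the set of critical $\omega$ and that
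\begin{align}\label{cocycle}
 \varphi^\omega(x+z)=\varphi^\omega(z)\,\varphi^{T_z\omega}(x).
\end{align}

\begin{proposition}\label{prop:periods}
 If $k\geq2$ and $d\geq3$, then $\cC=\emptyset$.
\end{proposition}
\begin{proof}
 Suppose $f\in\cC$. For $\gamma\in\Gamma$ and $n\in\Z$, \eqref{cocycle} gives $\varphi^\omega(x+n\gamma)=\varphi^\omega(\gamma)^n\varphi^\omega(x)$. Applying \eqref{ray} to $e=\pm\gamma$ shows $\varphi^\omega(\gamma)=1$. So $\varphi^\omega$ is $\Gamma$-periodic.

 Choose linearly independent $e_1,e_2,e_3$ with $e_1,e_2\in\Gamma$ and let $w_n=\varphi^\omega(ne_3)^2$. By \eqref{cocycle}, $\log(w_{n+1}/w_n)=2\log\varphi^{T_{ne_3}\omega}(e_3)$ is stationary and uniformly bounded. Lemma~\ref{lemma:layers} shows that $\varphi^\omega(\sum_in_ie_i)^2=w_{n_3}$ is almost surely transient. This contradicts Lemma~\ref{lemma:discrete}.
\end{proof}

\section{Almost sure criticality}

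We can now describe $\cC$ for every ergodic action. The three cases below exhaust all pairs $0\leq k\leq d$.

\begin{theorem}[Classification of almost sure criticality]\label{theorem:main}
 Let $k$ be the rank of the period group of $(\Omega,T,\PP)$.
 \begin{enumerate}[(a)]
  \item If $k=d\leq2$, then $\cC=C(\Omega)$.
  \item If $k\leq1$ and $k<d$, then $\cC$ is a dense $G_\delta$-set in $C(\Omega)$ and its complement is dense.
  \item If $k\geq2$ and $d\geq3$, then $\cC=\emptyset$.
 \end{enumerate}
\end{theorem}
\begin{proof}
 Assertion (a) is the known periodic case \cite[Theorem~8.2.7]{Pin}. It also follows from Theorem~\ref{theorem:minimal} below, since $\Omega$ is then a single orbit. Assertion (c) is Proposition~\ref{prop:periods}. We prove (b), and note first that $c(f,\omega)$ does not change when a constant is added to $f$.

 {\em Step 1:} $\cC$ is a dense $G_\delta$-set. For $\delta>0$ let
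 $$U_\delta=\{f\in C(\Omega)\mid\PP(c(f,\cdot)<\delta)>p_0\}.$$
 This set is open by the upper semicontinuity of $c$ and Fatou's lemma. To see that it is dense, let $f\in C(\Omega)$ and $\eps>0$. Adding a constant, we can assume $\lambda(f)=\eps$. The function $W$ from Proposition~\ref{prop:perturbation}~(a) satisfies $\av W_\infty\leq2\eps$. Since $\lambda(f-W)>0$, we have $c(f-W,\omega)\leq\capa(f_\omega-W_\omega)$. Hence $f-W\in U_\delta$.

 If $f\in\bigcap_nU_{1/n}$, then $\PP(c(f,\cdot)=0)\geq p_0$, and ergodicity gives $f\in\cC$. The converse inclusion is clear. Thus $\cC=\bigcap_nU_{1/n}$, and Baire's theorem applies.

 {\em Step 2:} The complement of $\cC$ is dense. Let $f_0\in C(\Omega)$ and $\eps>0$, and assume again $\lambda(f_0)=\eps$. Repeated use of Proposition~\ref{prop:perturbation}~(b) gives $f_n\in C(\Omega)$ with
 $$0<\lambda(f_n)\leq2^{-n}\eps,\qquad0\leq f_n-f_{n+1}\leq2\lambda(f_n),\qquad\EE\,\cG_{f_n}1\leq\EE\,\cG_{f_0}1+\eps.$$
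 The $f_n$ converge uniformly to some $g$ with $\av{g-f_0}_\infty\leq4\eps$ and $\lambda(g)=0$. For $s>0$ we have $g+s\geq f_n$ for large $n$, and therefore
 $$\EE\as{1_B,(-\Delta+g_\omega+s)^{-1}1_B}\leq|B|\,\EE\,\cG_{g+s}1\leq|B|\,(\EE\,\cG_{f_0}1+\eps).$$
 By monotone convergence, the limit in \eqref{blowup} is almost surely finite. Hence $g\notin\cC$.
\end{proof}

\begin{remark}[State of the art]
 \begin{enumerate}[(a)]
  \item Individual critical almost periodic potentials in every dimension can be derived from earlier work. Rossi's one-dimensional example \cite[Counter-example~1]{Ros} has a square integrable ground state, and so has the sum of $d$ copies in separate variables. However, square integrable ground states occur only on a null set of the hull, since their squares would define a translation equivariant probability measure on $\R^d$. So this does not decide the almost sure type.
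  \item Tanaka \cite{Tan} proved that diffusions in Lévy's Brownian environment are recurrent in every dimension. Formally, this is almost sure criticality for one particular singular random potential. We know of no earlier result for bounded potentials over a prescribed action, and none on the role of the rank $k$.
  \item Part (b) is in the spirit of the one-dimensional genericity theorems of Bochi \cite{Boc} and of Avila and Damanik \cite{AD}. The device of perturbing by a discontinuous function and returning to $C(\Omega)$ through semicontinuity in $L^1$ is from \cite{AD}. Distances of the type used in Lemma~\ref{lemma:distance} are standard for random potentials, see \cite[Chapter~5]{Szn}. The determinant estimate in Lemma~\ref{lemma:layers} is a finite volume form of the Thouless formula, compare \cite{CrS}.
  \item The theorem concerns the uniform topology, and we claim no analogue in smooth categories. Small and sufficiently regular quasi-periodic potentials with Diophantine frequencies have a quasi-periodic positive solution \cite{Koz}. For them the periodic dichotomy holds by \cite[Corollary~2.4]{Ros}.
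 \end{enumerate}
\end{remark}

We record what criticality means for three other questions. Let $I=[0,1)^d$. The density of states measure $dN$ of $f$ is given by $\int F\,dN=\EE\tr(1_IF(-\Delta+f_\omega)1_I)$ for Borel $F\geq0$.

\begin{corollary}\label{coro:consequences}
 Let $k\leq1$. For all $f$ in a dense $G_\delta$-subset of $C(\Omega)$ the following holds.
 \begin{enumerate}[(a)]
  \item Almost surely, $-\Delta+f_\omega-U$ has an eigenvalue below $\lambda(f)$ for every nonzero nonnegative $U\in C_c(\R^d)$.
  \item $\int_{[\lambda(f),\lambda(f)+1]}(E-\lambda(f))^{-1}dN(E)=\infty$.
  \item Almost surely, the equation
  $$-\Delta v+|\nabla v|^2=f_\omega-\lambda(f)\quad\text{on }\R^d$$
  has exactly one solution with $v(0)=0$. Its gradient is bounded and stationary, and $v(x)=o(|x|)$ as $|x|\to\infty$.
 \end{enumerate}
\end{corollary}
\begin{proof}
 By Theorem~\ref{theorem:main} it suffices to consider $f\in\cC$, and we can assume $\lambda(f)=0$.

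 (a): Along the sequence from Lemma~\ref{lemma:alternative}~(ii), $q_{f_\omega-U}(u_n)$ has a negative limit. The perturbation $U$ does not change the essential spectrum.

 (b): Let $F_s(E)=1_{[0,1]}(E)/(E+s)$. Since $1_I$ is a unit vector,
 $$\int F_s\,dN\geq\EE\as{1_I,F_s(-\Delta+f_\omega)1_I}\geq\EE\as{1_I,(-\Delta+f_\omega+s)^{-1}1_I}-1.$$
 Now use \eqref{blowup} and monotone convergence.

 (c): A function $v$ solves the equation if and only if $(-\Delta+f_\omega)e^{-v}=0$. Hence $v=-\log\varphi^\omega$ is the only solution with $v(0)=0$. Its gradient is bounded by \eqref{harnack} and stationary by \eqref{cocycle}. For $e\in\mathbb Q^d$, Birkhoff's theorem for $T_e$ shows that $v(ne)/n$ and $v(-ne)/n$ converge almost surely, with opposite limits. By \eqref{ray} neither limit is negative, so both vanish. Since $v$ is Lipschitz, this implies $v(x)=o(|x|)$.
\end{proof}

\begin{remark}
 By (b), the $dN$-measure of $[\lambda(f),\lambda(f)+t]$ is not $O(t^\alpha)$ for any $\alpha>1$. This excludes Lifshitz tails and, for $d\geq3$, the periodic behavior $t^{d/2}$. It also says that the critical density of the ideal Bose gas is infinite, compare \cite{LPZ}. The function $v$ in (c) is a corrector in the sense of stochastic homogenization. For the existence problem for such correctors we refer to \cite{LS,CS}.
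\end{remark}

\section{Minimal actions and almost periodic potentials}

The action is called {\em minimal} if every orbit is dense. In this case $\lambda(f)$ is the bottom of the spectrum for every $\omega$, and the dimension reappears in the following way.

\begin{theorem}\label{theorem:minimal}
 Let the action be minimal and let $f\in C(\Omega)$.
 \begin{enumerate}[(a)]
  \item If $d\leq2$, then $f_\omega-\lambda(f)$ is critical for all $\omega$ in a dense $G_\delta$-set.
  \item If $d\geq3$, then $f_\omega-\lambda(f)$ is subcritical for all $\omega$ in a dense set.
 \end{enumerate}
 In particular, if the type does not depend on $\omega$, then it is critical if and only if $d\leq2$.
\end{theorem}
\begin{proof}
 The critical $\omega$ form an invariant $G_\delta$-set. By minimality it suffices to find one $\omega$ of the claimed type. We assume $\lambda(f)=0$ and let $\Phi_s=\cG_{f+s}1$ for $0<s\leq1$. By Lemma~\ref{lemma:green}, $\Phi_s$ is continuous and bounded below by $1/(\av f_\infty+1)$. From \eqref{gsr} we obtain $s=\lambda(f+s)\geq1/\max\Phi_s$.

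 For points $\omega_s\in\Omega$, the functions $h_s=(\Phi_s)_{\omega_s}/\Phi_s(\omega_s)$ satisfy
 $$h_s(0)=1,\qquad(-\Delta+f_{\omega_s}+s)h_s=1/\Phi_s(\omega_s).$$
 The lower bound on $\Phi_s$ gives $|\Delta h_s|\leq Ch_s$ uniformly in $s$. By \eqref{harnack}, along some sequence $s\to0$ we have $\omega_s\to\omega$ and $h_s\to h>0$ locally uniformly.

 (a): Let $\omega_s$ maximize $\Phi_s$. Then $h\leq1$ and $(-\Delta+f_\omega)h=0$. Since $d\leq2$, there are $u_n\in C_c^\infty(\R^d)$ with $u_n=1$ on $B$ and $\av{\nabla u_n}_2\to0$. By \eqref{gsr}, $q_{f_\omega}(hu_n)\to0$, so $\capa(f_\omega)=0$.

 (b): Let $\omega_s$ minimize $\Phi_s$. Then $h\geq1$ and $(-\Delta+f_\omega)h\geq0$. For $u\in C_c^\infty(\R^d)$, \eqref{gsr} and Sobolev's inequality give
 $$q_{f_\omega}(u)\geq\int_{\R^d}|\nabla(u/h)|^2dx\geq c\int_Bu^2dx.$$
 Hence $\capa(f_\omega)>0$.
\end{proof}

\begin{remark}
 Deducing the type from a positive solution which is bounded above or below is a known argument, see \cite[Theorem~5]{DKS} and \cite[Proposition~2.3]{Ros}. What the proof adds is that a suitable solution or supersolution exists somewhere in every hull. For minimal actions as in Theorem~\ref{theorem:main}~(b), the set in (a) is null for a dense set of $f$, and the set in (b) is null for generic $f$.
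\end{remark}

Finally, let $AP(\R^d)$ be the space of real Bohr almost periodic functions with the supremum norm.

\begin{corollary}\label{coro:ap}
 In every dimension, the potentials $V\in AP(\R^d)$ for which no Hardy inequality \eqref{hardy} holds form a dense $G_\delta$-set with dense complement.
\end{corollary}
\begin{proof}
 The set in question is the zero set of the nonnegative upper semicontinuous function $V\mapsto\capa(V-\inf\sigma(-\Delta+V))$. Hence it is a $G_\delta$-set.

 Let $V\in AP(\R^d)$. Let $\Omega$ be the compact dual of a countable discrete group of frequencies which contains $\mathbb Q^d$ and the frequencies of $V$. The natural homomorphism $\R^d\to\Omega$ is injective with dense range. So it induces an action by translations which is ergodic for the Haar measure and has $k=0$. Moreover, $V(x)=f(T_x0)$ for some $f\in C(\Omega)$.

 By Theorem~\ref{theorem:main}~(b) there are $g\in C(\Omega)$ of either almost sure type arbitrarily close to $f$. Since the Haar measure has full support, there are $\omega$ arbitrarily close to $0$ for which $g_\omega-\lambda(g)$ has this type. The uniform continuity of $g$ shows that these $g_\omega$ approximate $V$ uniformly on $\R^d$.
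\end{proof}

\end{document}
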